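\documentclass[12pt]{amsart}
\usepackage{amssymb, amsfonts}

\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\ri}{{\rightarrow}}
\newcommand{\lf}{{\leftarrow}}
\newcommand{\La}{\Lambda}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\sv}{{\mathsf v}}
\newcommand{\sw}{{\mathsf w}}
\newcommand{\ssp}{{\mathsf p}}
\newcommand{\sP}{{\mathsf P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
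\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainlemma}[theorem]{Main Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The phase transition on the fuzzy sphere]{Leibniz seminorms and the \\
Ising phase transition on the fuzzy sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matrix algebras converging to the sphere are used in physics to
regularize quantum field theories without losing rotational symmetry.
The leading example is the Ising model on the fuzzy sphere of Zhu,
Han, Huffman, Hofmann and He.  We prove that this model has a phase
transition.  Uniformly in the size of the matrices, it has long-range
order and a gapped pair of ground states when the transverse field is
small, and a unique gapped disordered ground state when the field is
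large.  In between, the gap closes at least as fast as a power of the
matrix size.  The same holds over every integral coadjoint orbit of a
compact semisimple Lie group.  The tools are a Poincar\'e inequality
for pairs of coherent states, and a family of strongly Leibniz
seminorms that takes the place of a lattice.
\end{abstract}

\maketitle
\allowdisplaybreaks

\section*{Introduction}

In \cite{R2, R1} Rieffel set out to turn into theorems the statements
by which physicists treat matrix algebras as approximations to the
sphere.  Those papers concern the geometry of the approximation.  The
physicists' reason for making the approximation \cite{Mad} is to study
interacting quantum systems with finitely many degrees of freedom and
exact rotational symmetry.  So one also wants to know what such systems
do as the matrices grow.

This question has become pressing.  Zhu, Han, Huffman, Hofmann and He
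\cite{Z} wrote down a model of fermions over the fuzzy sphere, tuned
one parameter, and found numerically the spectrum of the
three-dimensional Ising conformal field theory.  Their method is now
widely used to study critical phenomena (see the survey \cite{HZ}).  It
presupposes that the model has an ordered phase, a disordered phase,
and a transition between them.  As far as we know, the evidence for
this has been numerical and heuristic.  The purpose of the present paper is
to prove it.

The difficulty is that there is no lattice.  The one-particle space is
the space of holomorphic sections of a line bundle of non-zero degree,
and it has no orthonormal basis of uniformly localized vectors.  There
are thus no classical spin configurations to expand around.  Even at
zero field the terms of the Hamiltonian do not commute, so the gap
above the two ordered states has to be proved before anything can be
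perturbed.

Section~\ref{s1} contains the estimates that we need for coherent
states.  In Sections~\ref{s2} and \ref{s3} we measure the locality of
many-body operators by seminorms that come from derivations, as in
\cite{R1}, and we control their growth under the dynamics.
Sections~\ref{s4} and \ref{s5} use these seminorms to carry over to our
setting the spectral-flow method for the stability of gaps, which was
developed for lattices in \cite{HW, BHM, MZ, NSY2, DS}.
Section~\ref{s6} defines the model and states the main theorem.
Section~\ref{s7} contains the principal new ingredient, a Poincar\'e
inequality for the zero-field Hamiltonian.  The proof is completed in
Section~\ref{s8}, and Section~\ref{s9} compares our results with
earlier work.

In outline the setting is as follows.  Let $\cH^n$ be the irreducible
representation of highest weight $n\omega$ of a compact semisimple Lie
group, and let $N$ be its dimension.  The algebras
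$\mathcal L(\cH^n)$ converge to the coadjoint orbit of $\omega$, which
for $SU(2)$ is the sphere.  We place $N$ fermions in $\cH^n\otimes\bC^2$.
The Hamiltonian is $H(h)=H_0-hS$, where $H_0$ is a short-range
repulsion between the two ``flavors'' $\up$ and $\dn$, and $S$ is a
transverse field that exchanges them.  Let $M$ be the number of
$\up$-particles minus the number of $\dn$-particles, and let
$E_0\le E_1\le E_2\le\cdots$ be the eigenvalues of $H(h)$.

\medskip\noindent
{\bf Main Theorem} (informal version of Theorem~\ref{main}).  {\em
There are $0<h_0<h_1$, independent of $n$, with the following
properties for all large $n$.  For $0\le h\le h_0$ there are two almost
degenerate lowest states, with a uniform gap above them and with
$\<M^2\>\ge N^2/2$.  For $h\ge h_1$ there is a unique ground state,
with a uniform gap and with $\<M^2\>\le 8N$.  At some field between
$h_0$ and $h_1$ the difference $E_2-E_0$ is at most a negative power of
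$n$.}
\medskip

On the sphere this applies to the Hamiltonian of \cite{Z} for all
positive values of its two coupling constants.  We do not prove that
the transition is continuous, nor that it is conformally invariant.


\section{Coherent states and local subspaces}\label{s1}

We use the setting of section 9 of \cite{R1}.  Let $G$ be a compact
connected semisimple Lie group with complexified Lie algebra $\fg$.  Let
$(U,\cH)$ be a non-trivial irreducible unitary representation with
highest weight $\omega$ and unit highest weight vector $\eta$.  Let $X$
be the orbit of the point $o=\bC\eta$ in the projective space of $\cH$,
and let $G_o$ be the stabilizer of $o$.  The real dimension $D$ of $X$
is even, so $D\ge2$.  Let $(U^n,\cH^n)$ be the subrepresentation of
$\cH^{\otimes n}$ generated by $\eta^{\otimes n}$, and set
$N=\dim\cH^n$.  For $x\in X$ choose a unit vector $\eta_x$ on the line
$x$, and set $\xi_x=\eta_x^{\otimes n}\in\cH^n$.  Inner products are
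linear in the second variable.

The letters $c$ and $C$ denote positive constants that may change from
line to line.  They never depend on $n$, and $n$ is always assumed
sufficiently large.

Let $d$ be $\sqrt n$ times the geodesic distance on $X$ for the induced
Fubini--Study metric, with balls $B(x,r)$.  Let $dx$ be the invariant
measure of total mass $N$.  For a measurable set $B$ put
\[
T_B=\int_B|\xi_y\>\<\xi_y|\,dy .
\]
Then $T_X=I$ by Schur's lemma.  The Weyl dimension formula shows that
$N$ is comparable to $n^{D/2}$.  Hence $\diam X\le C\sqrt n$, and
\begin{equation}\label{vol}
|B(x,r)|\le Cr^D\quad(r>0),\qquad |B(x,r)|\ge cr^D\quad(r\le\diam X).
\end{equation}
Since $X$ is a compact submanifold of projective space,
\begin{equation}\label{chord}
c\,d(x,y)^2\le n\bigl(1-|\<\eta_x,\eta_y\>|^2\bigr)\le C\,d(x,y)^2 .
\end{equation}

Let $Z$ be the element of the Cartan subalgebra on which the simple
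roots orthogonal to $\omega$ take the value $0$ and the other simple
roots take the value $1$.  Its centralizer is $G_o$.  The operator
$J_o=n\omega(Z)-U^n(Z)$ has non-negative integer eigenvalues, and its
kernel is $\bC\xi_o$.  Let $J_x$ be its translate to $x$.  For an
integer $r\ge1$, let $\Pi_{x,r}$ be the spectral projection of $J_x$
for $[0,r^2]$.  Its range will serve as the space of one-particle states
within distance about $r$ of $x$.

\begin{lemma}\label{coh}
There are constants $c_0$ and $C_1$ such that the following hold, where
$m_r(t)=\min\{1,e^{r-c_0t}\}$.
\begin{itemize}
\item[i.] $\|\Pi_{x,r}\xi_y\|\le m_r(d(x,y))$ and
$\|(I-\Pi_{x,r})\xi_y\|^2\le e^{Cd(x,y)^2-r^2}$.
\item[ii.] $\int m_r(d(x,y))\,dy\le Cr^D$ and $\rank\Pi_{x,r}\le Cr^D$.
\item[iii.] $\Pi_{x,r}\le 2T_{B(x,C_1r)}$.
\item[iv.] $\Pi_{x,r}\ne I$ if $r^2<n$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $t=d(x,y)$ and $p=1-|\<\eta_x,\eta_y\>|^2$.  In the state
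$\xi_y$ the observable $J_x$ is a sum of $n$ independent, bounded,
non-negative integer variables, each non-zero with probability $p$.
By \eqref{chord},
\[
\<\xi_y,e^{-J_x}\xi_y\>\le(1-p/2)^n\le e^{-c_0^2t^2},\qquad
\<\xi_y,e^{J_x}\xi_y\>\le(1+Cp)^n\le e^{Ct^2}.
\]
Markov's inequality gives (i), since $(c_0^2t^2-r^2)/2\ge c_0t-r$ when
$c_0t\ge r\ge1$.  Part (ii) follows from \eqref{vol} and the formula
$\rank\Pi_{x,r}=\int\|\Pi_{x,r}\xi_y\|^2dy$.

Let $B=B(x,C_1r)$.  If $C_1$ is large then for every $r\ge1$
\[
\|\Pi_{x,r}(I-T_B)\Pi_{x,r}\|\le\int_{X\setminus B}m_r(d(x,y))^2\,dy\le\tfrac12 .
\]
The ball $B$ is invariant under the stabilizer of $x$, so $T_B$ commutes
with $J_x$.  Thus $T_B\ge\Pi_{x,r}T_B\Pi_{x,r}\ge\Pi_{x,r}/2$, which is
(iii).  Finally, the $n$th tensor power of a lowest weight vector lies
in $\cH^n$, and its $J_o$-eigenvalue is at least $n$.  This gives (iv).
\end{proof}


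\section{Leibniz seminorms on the fermion algebra}\label{s2}

Let $\cF$ be the exterior algebra of $\cH^n\otimes\bC^2$, and let $\cA$
be the algebra of operators on $\cF$.  It is generated by the
annihilation operators $a(f)$ and their adjoints, with
$a(f)a(f')^*+a(f')^*a(f)=\<f,f'\>$.  We write $a^\#$ for $a$ or $a^*$.
Let $\up,\dn$ be the standard basis of $\bC^2$, and write
$a_e(\phi)=a(\phi\otimes e)$.  Let $\cN=\cN_\up+\cN_\dn$ be the
particle number and $\cF_N$ the subspace on which $\cN=N$.  Put
$M=\cN_\up-\cN_\dn$.  Let $\Theta$ be the unitary on $\cF$ induced by
exchanging $\up$ and $\dn$.  An operator is \emph{even} if it commutes
with $(-1)^{\cN}$.

Let $\cA_{x,r}$ be the $*$-algebra generated by the $a_e(\phi)$ with
$\phi$ in the range of $\Pi_{x,r}$.  It is a full matrix algebra.  For
$y\in X$ and even $A$ set
\[
\delta_y(A)=\sup\{\|[A,a^\#_e(\xi_y)]\|:\ \|e\|=1,\ a^\#\in\{a,a^*\}\}.
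\]
This is a supremum of seminorms defined by inner derivations.  So it is
a strongly Leibniz $*$-seminorm on the even subalgebra
(\cite{R1}, propositions 1.2 and 2.1).  Clearly $\delta_y(A)\le2\|A\|$.
An even element of $\cA_{x,r}$ commutes with $a_e^\#(\phi)$ when
$\Pi_{x,r}\phi=0$.  Hence
\begin{equation}\label{strict}
\delta_y(A)\le2\|A\|\,m_r(d(x,y))\qquad\text{for even }A\in\cA_{x,r}.
\end{equation}

\begin{lemma}\label{avg}
Let $\cK\subset\cH^n$ have orthonormal basis $\{\phi_j\}$, and let $A$
be even.  There is an even $A'$ in the algebra generated by the
$a^\#_e(\phi)$ with $\phi\perp\cK$ such that $\|A'\|\le\|A\|$ and
\[
\|A-A'\|\le4\int\sum_j|\<\phi_j,\xi_y\>|\ \delta_y(A)\,dy .
\]
If $A$ is self-adjoint then so is $A'$.
\end{lemma}

\begin{proof}
Each $\phi_j$ gives four anticommuting self-adjoint unitaries $u$,
namely $a_e(\phi_j)+a_e(\phi_j)^*$ and $i(a_e(\phi_j)-a_e(\phi_j)^*)$
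for $e=\up,\dn$.  Since $T_X=I$, we have
$\|[A,u]\|\le2\int|\<\phi_j,\xi_y\>|\delta_y(A)\,dy$.  Let $A'$ be the
result of applying to $A$ all of the commuting contractions
$A\mapsto(A+uAu)/2$.  Telescoping gives
$\|A-A'\|\le\frac12\sum_u\|[A,u]\|$.  Now expand $A$ in even monomials
in these unitaries and the corresponding ones for a basis of
$\cK^\perp$.  The contraction for $u$ deletes exactly the monomials that
contain $u$.
\end{proof}

Take $\cK$ to be the range of $\Pi_{x,r}$.  Then $A'$ commutes with
$\cA_{x,r}$.  By Lemma~\ref{coh} and the Cauchy--Schwarz inequality we
obtain, for even $A$ and any $B\in\cA_{x,r}$,
\begin{equation}\label{comm}
\|[A,B]\|\le Cr^D\|B\|\int m_r(d(x,z))\,\delta_z(A)\,dz .
\end{equation}

For $\La\ge2$ and $t\ge0$ put
\[
w_\La(t)=\La\exp\bigl(-\sqrt{t/\La}\,\bigr).
\]
We write $\La'$ for a quantity $\La^C$, where $C$ may increase from one
occurrence to the next.  Elementary estimates and \eqref{vol} show that
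each of
\begin{equation}\label{facts}
\begin{gathered}
(1+t)^Cw_\La(ct),\qquad \La e^{-ct},\qquad \sum_{k\ge t}w_\La(k),\\
\int_{d(x,y)\ge t}w_\La(d(x,y))\,dy,\qquad \min\{\La,\,e^{\La}w_\La(t)\}
\end{gathered}
\end{equation}
is at most $w_{\La'}(t)$.  (For the last one, treat $t\le4\La^3$ and
$t\ge4\La^3$ separately.)  We use these facts without further comment.

\begin{definition}
An even operator $A$ is \emph{$\La$-localized at $x$} if $\|A\|\le\La$
and $\delta_y(A)\le w_\La(d(x,y))$ for all $y$.
\end{definition}

\begin{lemma}\label{approx}
If $A$ is $\La$-localized at $x$, then for each $r\ge1$ there is an even
$A^{(r)}\in\cA_{x,r}$ with $\|A^{(r)}\|\le\|A\|$ and
$\|A-A^{(r)}\|\le w_{\La'}(r)$.  It is self-adjoint if $A$ is, and it
equals $A$ when $\Pi_{x,r}=I$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{avg} to the range of $I-\Pi_{x,r}$, using a basis
adapted to the projections $\Pi_{x,k+1}-\Pi_{x,k}$ for $k\ge r$.  By
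Lemma~\ref{coh}, the $k$th of these contributes at most
\[
Ck^{D/2}\int\min\{1,e^{(Cd(x,y)^2-k^2)/2}\}\,w_\La(d(x,y))\,dy .
\]
For small $c$ the part of the integral with $d(x,y)\le ck$ is at most
$\La'e^{-k^2/4}$.  The remaining part is at most $w_{\La'}(k)$.  Now sum
over $k\ge r$.
\end{proof}


\section{The growth of the seminorms}\label{s3}

\begin{definition}
A \emph{local interaction} of range $r_0$ and strength $\beta$ is an
operator $V=\int v_x\,dx$, where $x\mapsto v_x$ is measurable and each
$v_x$ is a self-adjoint element of $\cA_{x,r_0}$ that commutes with
$\cN$ and has norm at most $\beta$.  It is \emph{symmetric} if each
$v_x$ commutes with $\Theta$.
\end{definition}

We do not require invariance under $G$.  From now on constants may
depend on $r_0$ and $\beta$.

\begin{lemma}\label{kernel}
Let $K=\int K_x\,dx$, with each $K_x$ $\La$-localized at $x$.  For even
$A$ and unit $e$ we have
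\[
\|[A,[K,a^\#_e(\xi_y)]]\|\le\int k(d(y,z))\,\delta_z(A)\,dz,
\qquad k=w_{\La'} .
\]
If $K$ is a local interaction, the same holds with $k(t)=Ce^{-c_0t/2}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{approx}, $K_x=\sum_{r\ge1}K_{x,r}$, with even
$K_{x,r}\in\cA_{x,r}$ of norm at most $w_{\La'}(r)$.  The operator
\[
[K_{x,r},a_e^\#(\xi_y)]=[K_{x,r},a_e^\#(\Pi_{x,r}\xi_y)]
\]
lies in $\cA_{x,r}$ and has norm at most $2\|K_{x,r}\|m_r(d(x,y))$.  We
apply \eqref{comm} and integrate over $x$.  One of $d(x,y)$ and $d(x,z)$
is at least $d(y,z)/2$, so
\[
\int m_r(d(x,y))\,m_r(d(x,z))\,dx\le Cr^D\,m_r(d(y,z)/2).
\]
Thus we may take $k(t)=C\sum_rr^{2D}w_{\La'}(r)\,m_r(t/2)$.  Splitting
the sum at $r=c_0t/4$ shows that this is at most $w_{\La'}(t)$.  For a
local interaction only the term $r=r_0$ is needed.
\end{proof}

The next proposition is a Lieb--Robinson bound \cite{LR}, expressed
through our seminorms.

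\begin{proposition}\label{LRB}
\begin{itemize}
\item[i.] If $H$ is a local interaction and $A\in\cA_{x,r_0}$ is even,
then $\delta_y(e^{itH}Ae^{-itH})\le C\|A\|e^{C|t|-c\,d(x,y)}$.
\item[ii.] Let $K(s)=\int K_x(s)\,dx$ be self-adjoint and continuous for
$0\le s\le s_1\le1$, with each $K_x(s)$ $\La$-localized at $x$.  Let
$Y_s$ solve $\dot Y_s=iK(s)Y_s$ with $Y_0=1$.  If $A$ is $\La$-localized
at $x$, then $Y_s^*AY_s$ is $\La'$-localized at $x$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose that $B(u)$ is even and $\dot B=i[K,B]$.  For $a=a_e^\#(\xi_y)$
the Jacobi identity gives
\[
\tfrac{d}{du}[B,a]=i[K,[B,a]]-i[B,[K,a]] .
\]
The first term generates a norm-preserving evolution.  So Duhamel's
formula and Lemma~\ref{kernel} give
\[
\delta_y(B(u_1))\le\delta_y(B(u_0))+
\Bigl|\int_{u_0}^{u_1}\!\!\int k(d(y,z))\,\delta_z(B(u))\,dz\,du\Bigr| .
\]
Let $\theta$ be a positive increasing function with
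$\theta(t+t')\le\theta(t)\theta(t')$, and form the strongly Leibniz
seminorm
\[
L(B)=\sup_y\theta(d(x,y))\,\delta_y(B).
\]
Gronwall's inequality gives $L(B(u_1))\le e^{\sigma|u_1-u_0|}L(B(u_0))$,
where $\sigma=\sup_y\int(k\theta)(d(y,z))\,dz$.

For (i) take $\theta(t)=e^{c_0t/4}$.  Then $\sigma\le C$, and
$L(A)\le C\|A\|$ by \eqref{strict}.

For (ii) write $k=w_{\La_1}$ with $\La\le\La_1\le\La'$, and take
$\theta(t)=\exp(\frac12\sqrt{t/\La_1})$.  Then $\sigma\le\La'$ and
$L(A)\le\La$.  We use $B(u)=Y_uY_s^*AY_sY_u^*$, going from $u=s$ to
$u=0$.  This gives $\delta_y(Y_s^*AY_s)\le e^{\La'}w_{\La'}(d(x,y))$.
Since also $\delta_y(Y_s^*AY_s)\le2\La$, the last of the facts
\eqref{facts} finishes the proof.
\end{proof}


\section{Spectral flow}\label{s4}

The construction in this section is that of \cite{HW, BMNS}.  We keep
track of its dependence on the gap, because we will later let the gap
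tend to $0$.

\begin{proposition}\label{flow}
Let $H_*$ and $V=\int v_x\,dx$ be local interactions, and set
$H_s=H_*+sV$ for $0\le s\le s_1\le1$.  Let $\cS$ be $\cF$ or $\cF_N$.
Suppose that for each $s$ the lowest $m$ eigenvalues of $H_s$ on $\cS$
are separated from the others by at least $\gamma\in(0,1]$, and let
$P_s$ be their spectral projection, extended by $0$ on $\cS^\perp$.
Then there are unitaries $Y_s$ that commute with $\cN$ and satisfy
$Y_sP_0Y_s^*=P_s$ and
\begin{equation}\label{conj}
Y_s^*H_sY_s=H_*+\int_0^s\!\!\int W_x(u)\,dx\,du .
\end{equation}
Here $W_x(u)$ is self-adjoint, commutes with $P_0$, and is
$\La$-localized at $x$ with $\La=(2/\gamma)^C$.  It commutes with
$\Theta$ if both interactions are symmetric.  Furthermore
\begin{equation}\label{Mflow}
\|Y_s^*MY_s-M\|\le s\La N .
\end{equation}
\end{proposition}

\begin{proof}
Fix a real even function $f$ with integral $1$ whose Fourier transform
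is supported in $[-1,1]$ and for which $|f(t)|\le Ce^{-\sqrt{|t|}}$.
(Take the Fourier transform of a suitable Gevrey bump function of order
$3/2$.)  Put
\[
f_\gamma(t)=\gamma f(\gamma t),\qquad
F_\gamma(t)=\operatorname{sign}(t)\int_{|t|}^\infty f_\gamma .
\]
Both functions are bounded by $C\exp(-\frac12\sqrt{\gamma|t|})$.  With
$v_x(s,t)=e^{itH_s}v_xe^{-itH_s}$, set
\[
\bar v_x(s)=\int f_\gamma(t)\,v_x(s,t)\,dt,\qquad
K_x(s)=\int F_\gamma(t)\,v_x(s,t)\,dt .
\]
We estimate $\delta_y$ of these operators by Proposition~\ref{LRB}(i)
for $|t|\le c\,d(x,y)$, with $c$ small, and by the trivial bound for
other $t$.  This shows that both are $(2/\gamma)^C$-localized at $x$.
Also $\bar v_x(s)$ commutes with $\cN$ and has no matrix elements between
eigenvectors of $H_s$ whose eigenvalues differ by $\gamma$ or more.  So it
commutes with $P_s$.

The derivative of $F_\gamma$ is the unit point mass at $0$ minus
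$f_\gamma$.  Integration by parts therefore gives
\[
v_x+i[H_s,K_x(s)]=\bar v_x(s).
\]
Let $Y_s$ be generated by $K(s)=\int K_x(s)\,dx$ as in
Proposition~\ref{LRB}(ii), and set $W_x(s)=Y_s^*\bar v_x(s)Y_s$.  The
derivative of $\tilde H=Y_s^*H_sY_s$ is then $\int W_x(s)\,dx$.  This
proves \eqref{conj}, and $W_x(s)$ is localized by
Proposition~\ref{LRB}(ii).

The derivative of $\tilde H$ commutes with $\tilde P=Y_s^*P_sY_s$.
Differentiating $[\tilde H,\tilde P]=0$, we find that $\tilde H$
commutes with the derivative of $\tilde P$.  That derivative is
off-diagonal with respect to $\tilde P$, and the two diagonal blocks of
$\tilde H$ on $\cS$ have disjoint spectra.  So the derivative is $0$.
Thus $\tilde P=P_0$, and $W_x(s)$ commutes with $P_0$.  The assertion
about $\Theta$ is clear from the construction.

Finally, we have
\[
M=\int\bigl(a_\up(\xi_y)^*a_\up(\xi_y)-a_\dn(\xi_y)^*a_\dn(\xi_y)\bigr)\,dy .
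\]
The Leibniz rule gives $\|[K_x(s),M]\|\le4\int\delta_y(K_x(s))\,dy$.
Hence $\|[K(s),M]\|\le\La N$, after increasing $C$, and \eqref{Mflow}
follows.
\end{proof}


\section{Polarized vacua and their stability}\label{s5}

For a unit vector $e\in\bC^2$, let $\Omega_e\in\cF_N$ be the state in
which $\cH^n\otimes e$ is completely filled.  We choose phases so that
$\Theta\Omega_\up=\Omega_\dn$.  Put $\ri=(\up+\dn)/\sqrt2$ and
$\lf=(\up-\dn)/\sqrt2$.  In this section $\cE$ is either $\{\up,\dn\}$
(the \emph{ordered case}) or $\{\ri\}$, and $P$ is the projection onto
the span of the $\Omega_e$ for $e\in\cE$.

Let $P^e_{x,r}\in\cA_{x,r}$ be the projection onto the states in which
$\Pi_{x,r}\cH^n\otimes e$ is full and $\Pi_{x,r}\cH^n\otimes e^\perp$ is
empty.  It is a minimal projection of $\cA_{x,r}$, and it fixes
$\Omega_e$.  Set
\[
Q_{x,r}=1-\sum_{e\in\cE}P^e_{x,r}.
\]
These projections increase with $r$, and they equal $1-P$ for large
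$r$.  The following decomposition is modelled on \cite{MZ} and on
section 8 of \cite{NSY2}.

\begin{lemma}\label{rel}
Let $W$ be self-adjoint and $\La$-localized at $x$.  Suppose that $W$
commutes with $P$, and in the ordered case also with $\Theta$.  Then
$W=\lambda+\lambda'\Theta P+W'$, where $\lambda$ and $\lambda'$ are
real, $W'P=0$, and
\[
|\lambda'|\le w_{\La'}(\sqrt n),\qquad
\pm W'\le\sum_{r\ge1}w_{\La'}(r)\,Q_{x,r}.
\]
If $\cE=\{\ri\}$ we can take $\lambda'=0$.
\end{lemma}

\begin{proof}
On the range of $P$ the operator $W$ has the form
$\lambda+\lambda'\Theta$, where in the ordered case
$\lambda'=\<\Omega_\dn,W\Omega_\up\>$.  Take an integer $r$ with
$n/4\le r^2<n$.  By Lemma~\ref{coh}(iv) there is a unit vector $\phi$
with $\Pi_{x,r}\phi=0$.  The approximant $W^{(r)}$ of
Lemma~\ref{approx} commutes with $a_\up(\phi)^*a_\up(\phi)$, which
equals $1$ on $\Omega_\up$ and $0$ on $\Omega_\dn$.  So
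$\<\Omega_\dn,W^{(r)}\Omega_\up\>=0$, and this gives the bound on
$\lambda'$.  Since $\diam X\le C\sqrt n$, it follows that
$A=W'=W-\lambda-\lambda'\Theta P$ is $\La'$-localized at $x$.

Put $\varepsilon_r=\|A-A^{(r)}\|\le w_{\La'}(r)$.  Because $P^e_{x,r}$
is minimal in $\cA_{x,r}$ and $A\Omega_e=0$, we have
\[
\|A^{(r)}P^e_{x,r}\|=\|A^{(r)}\Omega_e\|\le\varepsilon_r .
\]
So $B_r=Q_{x,r}A^{(r)}Q_{x,r}$ satisfies $\|A-B_r\|\le5\varepsilon_r$,
and $B_r=A$ for large $r$.  Write $A=B_1+\sum_{r\ge2}(B_r-B_{r-1})$.
The $r$th term is self-adjoint, is supported under $Q_{x,r}$, and has
norm at most $w_{\La'}(r)$.
\end{proof}

Integrating this decomposition in \eqref{conj} gives:

\begin{corollary}\label{normal}
In Proposition~\ref{flow} suppose that $P_0=P$ and $H_*P=0$.  In the
ordered case suppose also that both interactions are symmetric.  Then
\[
Y_s^*H_sY_s=H_*+\alpha+\alpha'\Theta P+R ,
\]
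where $\alpha$ and $\alpha'$ are real, $RP=0$, and, for some
$\La=(2/\gamma)^C$,
\[
|\alpha'|\le Nw_\La(\sqrt n),\qquad
\pm R\le s\sum_{r\ge1}w_\La(r)\int Q_{x,r}\,dx .
\]
In particular, in the ordered case the two lowest eigenvalues of $H_s$ on
$\cS$ differ by at most $2Nw_\La(\sqrt n)$.
\end{corollary}

\begin{theorem}\label{stab}
Let $H_*$ and $V$ be local interactions, symmetric in the ordered case.
Suppose that $H_*P=0$, and that there are constants $\gamma_*\in(0,1]$
and $C_*$, independent of $n$, such that
\begin{equation}\label{coer}
H_*\ge\gamma_*(1-P),\qquad
\int Q_{x,r}\,dx\le C_*r^{2D+2}H_*\quad(r\ge1).
\end{equation}
Then there is an $s_0>0$, independent of $n$, such that the following
hold for $0\le s\le s_0$.  The lowest $|\cE|$ eigenvalues of $H_*+sV$ on
$\cF$ are separated from the others by at least $\gamma_*/4$, and their
eigenvectors lie in $\cF_N$.  In the ordered case these two eigenvalues
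differ by at most $\exp(-cn^{1/4})$, and every unit vector $\Psi$ in the
span of their eigenvectors satisfies $\|M\Psi\|\ge(1-Cs)N$.
\end{theorem}

\begin{proof}
Let $\gamma=\gamma_*/4$.  Suppose that the separation is at least
$\gamma$ throughout $[0,s]$, as it is for $s=0$.  We apply
Corollary~\ref{normal} with $\cS=\cF$.  Now $\La$ is a constant, so
$|\alpha'|\le\frac12\exp(-cn^{1/4})$, and $\pm R\le CsH_*$ by
\eqref{coer}.  Choose $s_0\le1$ with $Cs_0\le1/2$.

For $s\le s_0$, the spectrum of $Y_s^*H_sY_s$ on the range of $P$ lies
within $|\alpha'|$ of $\alpha$.  On the orthogonal complement it is at
least $\alpha+\gamma_*/2$.  So the separation at $s$ is in fact at least
$\gamma_*/3$.  By continuity of the eigenvalues, the separation is at
least $\gamma$ on all of $[0,s_0]$.

The low-lying eigenvectors span $Y_sP\cF$, which lies in $\cF_N$.  In
the ordered case $M^2P=N^2P$, so the last assertion follows from
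\eqref{Mflow}.
\end{proof}


\section{The set-up for the Ising model}\label{s6}

For $\psi\in\cH^n\otimes\cH^n$ define $b(\psi)$, conjugate-linearly in
$\psi$, by
\[
b(\phi\otimes\chi)=a_\up(\phi)a_\dn(\chi).
\]
Put $q(\psi)=b(\psi)^*b(\psi)+b(\psi)b(\psi)^*$.  For a positive
operator $\sw=\sum_j\mu_j|\psi_j\>\<\psi_j|$ on $\cH^n\otimes\cH^n$ put
$q[\sw]=\sum_j\mu_jq(\psi_j)$.  Since $q$ is a Hermitian quadratic
expression in $\psi$, the map $\sw\mapsto q[\sw]$ is well defined,
additive and order-preserving.

Let $\ssp_x$ be the projection onto the span of the vectors
$\xi_x\otimes\phi$ and $\phi\otimes\xi_x$ with $\phi\in U^n(\fg)\xi_x$.
This span includes $\xi_x\otimes\xi_x$.

\begin{definition}\label{adm}
A \emph{pair potential} is a choice, for each $n$, of a positive
operator $\sv_o$ on $\cH^n\otimes\cH^n$ that commutes with $G_o$ and
with the exchange of the two factors, and that satisfies the following
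conditions for some $r_0$ and $\beta$ independent of $n$.
\begin{itemize}
\item[a)] $\sv_o\le\beta\,\Pi_{o,r_0}\otimes\Pi_{o,r_0}$.
\item[b)] If $\sv_x$ is the translate of $\sv_o$ to $x$, then
$\cV=\int\sv_x\,dx$ satisfies $\int\ssp_x\,dx\le\beta\,\cV$.
\end{itemize}
\end{definition}

For example, $\sv_o=\ssp_o$ is a pair potential on any orbit.  Given a
pair potential, we set
\[
H_0=\tfrac12q[\cV]=\tfrac12\int q[\sv_x]\,dx,\qquad
S=\int\bigl(a_\up(\xi_x)^*a_\dn(\xi_x)+a_\dn(\xi_x)^*a_\up(\xi_x)\bigr)dx .
\]
Both are symmetric local interactions.  The Hamiltonian of the model is
\[
H(h)=H_0-hS,\qquad h\ge0 .
\]

Let us relate $H_0$ to the usual normally ordered repulsion.  The
anticommutation relations give
\begin{multline}\label{bb}
[b(\phi_1\otimes\chi_1),b(\phi_2\otimes\chi_2)^*]
=\<\phi_1,\phi_2\>\<\chi_1,\chi_2\>\\
-\<\chi_1,\chi_2\>\,a_\up(\phi_2)^*a_\up(\phi_1)
-\<\phi_1,\phi_2\>\,a_\dn(\chi_2)^*a_\dn(\chi_1).
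\end{multline}
Write $\cV=\sum_j\mu_j|\psi_j\>\<\psi_j|$ and $\nu=\tr\cV/2N$.  By
Schur's lemma both partial traces of $\cV$ equal $2\nu I$.  So
\eqref{bb} gives $\sum_j\mu_j[b(\psi_j),b(\psi_j)^*]=2\nu(N-\cN)$, and
\begin{equation}\label{ph}
\begin{split}
H_0&=\sum_j\mu_j\,b(\psi_j)^*b(\psi_j)+\nu(N-\cN)\\
&=\sum_j\mu_j\,b(\psi_j)b(\psi_j)^*-\nu(N-\cN).
\end{split}
\end{equation}
Thus on $\cF_N$ the operator $H_0$ is just the two-body interaction
$\cV$ acting between particles of opposite flavors.  Taking traces in
Definition~\ref{adm}(b) shows that $\nu\ge1/(2\beta)$.

\begin{example}\label{sphere}
Let $G=SU(2)$ and $\cH=\bC^2$, so that $X$ is the sphere and $N=n+1$.
Let $\sP_l$ be the projection of $\cH^n\otimes\cH^n$ onto its component
of spin $n-l$, and let $\psi_l$ be a unit highest weight vector of that
component.  Fix $l_0\ge1$ and numbers $V_0,V_1>0$ and
$V_2,\dots,V_{l_0}\ge0$.  These are Haldane's pseudopotentials
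\cite{Hal}.  Set
\[
\sv_o=\sum_{l=0}^{l_0}V_l\,\frac{2n-2l+1}{N}\,|\psi_l\>\<\psi_l| ,
\qquad\text{so that}\qquad \cV=\sum_{l=0}^{l_0}V_l\sP_l .
\]
Each $\psi_l$ is symmetric or antisymmetric, and is an eigenvector of
$J_o\otimes I+I\otimes J_o$ with eigenvalue $l$.  So condition (a)
holds.  The operator $\int\ssp_x\,dx$ is $G$-invariant, has trace $3N$,
and is supported under $\sP_0+\sP_1$.  So it is at most
$6(\sP_0+\sP_1)$, and condition (b) holds.  For $l_0=1$ the restriction
of $H(h)$ to $\cF_N$ is the Hamiltonian in equation (14) of \cite{Z},
our $V_l$ being twice theirs.
\end{example}

Let $E_0(h)\le E_1(h)\le\cdots$ be the eigenvalues of $H(h)$ on
$\cF_N$, repeated according to multiplicity.  Here is our main result.

\begin{theorem}\label{main}
Fix $G$, $U$ and a pair potential.  There are constants $0<h_0<h_1$ and
$\gamma,\kappa,c,C>0$ such that the following hold for all sufficiently
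large $n$.
\begin{itemize}
\item[a)] {\em (Ordered phase.)}  If $0\le h\le h_0$ then
\[
E_1(h)-E_0(h)\le\exp(-cn^{1/4}),\qquad E_2(h)-E_1(h)\ge\gamma ,
\]
and every unit vector $\Psi$ in the span of the two lowest eigenvectors
satisfies $\<\Psi,M^2\Psi\>\ge(1-Ch)N^2\ge N^2/2$.
\item[b)] {\em (Disordered phase.)}  If $h\ge h_1$ then
$E_1(h)-E_0(h)\ge h/4$, and the ground state $\Psi$ satisfies
$\<\Psi,M^2\Psi\>\le8N$.
\item[c)] {\em (Charge gap.)}  In both of these ranges,
$H(h)\ge E_0(h)+\gamma$ on the orthogonal complement of $\cF_N$.
\item[d)] {\em (Transition.)}  There is an $h^{(n)}\in(h_0,h_1)$ with
\[
E_2(h^{(n)})-E_0(h^{(n)})\le n^{-\kappa}.
\]
\end{itemize}
\end{theorem}

Among three eigenvectors of $\Theta$, two have the same eigenvalue.  So
(d) says that a gap closes within a single symmetry sector, and is not
just the degeneracy due to symmetry breaking.  The proof of the theorem
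occupies the next two sections.


\section{The proof that $H_0$ has a gap}\label{s7}

In this section $\cE=\{\up,\dn\}$.  Clearly $H_0P=0$.  We show that
$H_0$ satisfies \eqref{coer}.  Definition~\ref{adm}(b) only says that
$H_0$ controls pairs of particles at one point, to first order.  We must
deduce that it controls pairs at any two points, at a cost that is only
quadratic in their distance.  This is possible because $H_0$ controls
both $b(\psi)$ and $b(\psi)^*$, and hence their commutators.

Fix $\Psi\in\cF$.  For $\psi\in\cH^n\otimes\cH^n$ define
\[
|\psi|_\Psi=\Bigl(N\int_G\<\Psi,q(g\psi)\Psi\>\,dg\Bigr)^{1/2},
\]
where $dg$ is normalized Haar measure and $G$ acts on both factors.  This
is a $G$-invariant seminorm.  Put $\epsilon=\<\Psi,H_0\Psi\>^{1/2}$.  If
$\psi$ is a unit vector in the range of some $\ssp_x$, then
$N\int|g\psi\>\<g\psi|\,dg\le\int\ssp_y\,dy\le\beta\cV$.  Hence
\begin{equation}\label{start}
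|\psi|_\Psi\le C\epsilon .
\end{equation}

\begin{lemma}\label{triple}
Let $\psi_j=\phi_j\otimes\chi_j$ for $j=1,2,3$, where the $\phi_j$ and
$\chi_j$ are unit vectors.  Set
\[
\psi=\<\chi_2,\chi_1\>\<\phi_2,\phi_3\>\ \phi_1\otimes\chi_3
+\<\phi_2,\phi_1\>\<\chi_2,\chi_3\>\ \phi_3\otimes\chi_1 .
\]
Then $|\psi|_\Psi\le|\psi_1|_\Psi+|\psi_2|_\Psi+2|\psi_3|_\Psi$.
\end{lemma}

\begin{proof}
Write $b_j=b(\psi_j)$, so that $\|b_j\|\le1$.  From \eqref{bb} and the
relation $[a(f_2)^*a(f_1),a(f_3)]=-\<f_3,f_2\>a(f_1)$ we get
\[
b(\psi)=[[b_1,b_2^*],b_3]
=b_1b_2^*b_3-b_2^*b_1b_3-b_3b_1b_2^*+b_3b_2^*b_1 .
\]
Keeping only the factor that acts first in each term, we find that
\begin{align*}
\|b(\psi)\Psi\|&\le\|b_1\Psi\|+\|b_2^*\Psi\|+2\|b_3\Psi\|,\\
\|b(\psi)^*\Psi\|&\le\|b_1^*\Psi\|+\|b_2\Psi\|+2\|b_3^*\Psi\| .
\end{align*}
The same holds with every vector translated by $g\in G$.  Now apply
Minkowski's inequality in $L^2(G;\bR^2)$.
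\end{proof}

It matters below that the coefficient of $|\psi_1|_\Psi$ is exactly $1$.

\begin{mainlemma}\label{poinc}
For all $x,z\in X$ we have
\[
|\xi_x\otimes\xi_z|_\Psi\le C(1+d(x,z))\,\epsilon .
\]
\end{mainlemma}

\begin{proof}
First let $1\le d(x,y)\le2$.  We claim that there is a unit vector
$\phi\in U^n(\fg)\xi_x$ with $\phi\perp\xi_x$ and
$|\<\phi,\xi_y\>|\ge c$.  Write $\eta_y=\tau\eta_x+\zeta$ with
$\zeta\perp\eta_x$.  By \eqref{chord}, $\|\zeta\|^2=1-|\tau|^2$ is
comparable to $1/n$.  The tangent space of $X$ at $x$ is contained in
$U(\fg)\eta_x\ominus\bC\eta_x$.  So the orthogonal projection $\zeta'$
of $\zeta$ onto this subspace differs from $\zeta$ by $O(\|\zeta\|^2)$.
Choose $T\in\fg$ with $U(T)\eta_x=\zeta'/\|\zeta'\|$, and set
$\phi=n^{-1/2}U^n(T)\xi_x$.  This is a unit vector orthogonal to
$\xi_x$, and
\[
|\<\phi,\xi_y\>|=\sqrt n\,|\tau|^{n-1}\|\zeta'\|\ge c ,
\]
as claimed.

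Apply Lemma~\ref{triple} with
\[
\psi_1=\xi_x\otimes\xi_x,\qquad\psi_2=\xi_x\otimes\phi,\qquad
\psi_3=\xi_y\otimes\xi_y .
\]
Then $\psi=\<\phi,\xi_y\>\,\xi_y\otimes\xi_x$, and \eqref{start} applies
to each $\psi_j$.  Since the roles of $x$ and $y$ can be exchanged, we
conclude that
\begin{equation}\label{short}
|\xi_x\otimes\xi_y|_\Psi\le C\epsilon\qquad\text{when }1\le d(x,y)\le2 .
\end{equation}

Next let $x,y,z$ be arbitrary, and apply Lemma~\ref{triple} with
\[
\psi_1=\xi_x\otimes\xi_y,\qquad\psi_2=\xi_y\otimes\xi_y,\qquad
\psi_3=\xi_y\otimes\xi_z .
\]
Now $\psi$ is $\xi_x\otimes\xi_z$ plus a multiple of
$\xi_y\otimes\xi_y$ whose coefficient has modulus at most $1$.  Thus
\[
|\xi_x\otimes\xi_z|_\Psi\le|\xi_x\otimes\xi_y|_\Psi
+2|\xi_y\otimes\xi_y|_\Psi+2|\xi_y\otimes\xi_z|_\Psi .
\]
By \eqref{start} and \eqref{short}, moving the second point through a
distance between $1$ and $2$ therefore increases the seminorm by at most
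$C\epsilon$.

We can go from $x$ to $z$ in at most $2+d(x,z)$ such steps.  If
$d(x,z)\ge1$, subdivide a shortest geodesic.  If $d(x,z)<1$, pass through
the point at distance $1$ beyond $x$ on a geodesic from $z$ through $x$.
(The injectivity radius is at least $c\sqrt n$.)  Starting from
$|\xi_x\otimes\xi_x|_\Psi\le C\epsilon$, we obtain the result.
\end{proof}

For a positive operator $T=\sum_jt_j|\phi_j\>\<\phi_j|$ on $\cH^n$, and
for $e=\up,\dn$, put
\[
\rho_e(T)=\sum_jt_j\,a_e(\phi_j)^*a_e(\phi_j),\qquad
\bar\rho_e(T)=\tr T-\rho_e(T).
\]
These count particles and holes respectively.  Both are positive and
increasing in $T$, and those for $\up$ commute with those for $\dn$.  So
\[
\Gamma(T)=\rho_\up(T)\rho_\dn(T)+\bar\rho_\up(T)\bar\rho_\dn(T)
\]
is positive and increasing in $T$.  For a ball $B$ we have
$\Gamma(T_B)=\int_B\int_Bq(\xi_y\otimes\xi_z)\,dy\,dz$.  We average this
over $G$ and apply Main Lemma~\ref{poinc}.  Since $\Psi$ was arbitrary,
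we obtain the Poincar\'e inequality
\begin{equation}\label{key}
\int\Gamma(T_{B(x,r)})\,dx\le C\,|B(o,r)|^2(1+r)^2\,H_0\qquad(r>0).
\end{equation}

\begin{theorem}\label{gap}
There are constants $\gamma_*$ and $C_*$, independent of $n$, for which
$H_0$ satisfies \eqref{coer}.
\end{theorem}

\begin{proof}
Let $m=\rank\Pi_{x,r}$.  The operator $\Gamma(\Pi_{x,r})$ has
eigenvalues $jk+(m-j)(m-k)$, where $j$ and $k$ are the numbers of
particles of each flavor in the range of $\Pi_{x,r}$.  This integer
vanishes only for $(j,k)=(m,0)$ or $(0,m)$.  With Lemma~\ref{coh}(iii)
it follows that
\[
Q_{x,r}\le\Gamma(\Pi_{x,r})\le4\,\Gamma(T_{B(x,C_1r)}).
\]
So \eqref{key} and \eqref{vol} give the second inequality in
\eqref{coer}.

For the first inequality, note that $H_0$ commutes with $\cN_\up$ and
$\cN_\dn$.  By \eqref{ph} we have $H_0\ge\nu|N-\cN|$, which takes care
of $\cF_N^\perp$.  By the symmetry $\Theta$, it remains to treat the
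subspace on which $\cN_\dn=k$ and $\cN_\up=N-k$, for $1\le k\le N/2$.

Choose $r\le\diam X$ so that $B=B(x,r)$ has measure $2k$.  Then
$r\le Ck^{1/D}$ by \eqref{vol}.  On our subspace there are only $k$
holes of flavor $\up$, so $\bar\rho_\up(T_B)\le\bar\rho_\up(I)=k$.
Therefore $\rho_\up(T_B)\ge k$, and
\[
\Gamma(T_B)\ge k\,\rho_\dn(T_B).
\]
Since $\int T_{B(x,r)}\,dx=2kI$, the left side of \eqref{key} is at
least $2k^3$ on this subspace.  The right side is at most
$Ck^{2+2/D}H_0$.  Hence
\[
H_0\ge c\,k^{1-2/D}\ge c ,
\]
because $D\ge2$.
\end{proof}


\section{The proof of the main theorem}\label{s8}

By Theorem~\ref{gap} we can apply Theorem~\ref{stab} with $H_*=H_0$,
$V=-S$ and $\cE=\{\up,\dn\}$.  For small enough $h_0$ this gives (a),
and it gives (c) for $h\le h_0$.

For large $h$ we take $\cE=\{\ri\}$ and $H_*=N-S$.  This is a local
interaction, because $X$ has measure $N$.  It counts the particles of
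flavor $\lf$ together with the holes of flavor $\ri$.  So $H_*P=0$ and
$H_*\ge1-P$.  The projection $Q_{x,r}$ is dominated by the same count
restricted to the range of $\Pi_{x,r}$.  Since
$\int\Pi_{x,r}\,dx=(\rank\Pi_{o,r})I$, we get
$\int Q_{x,r}\,dx\le Cr^DH_*$.  Thus \eqref{coer} holds with
$\gamma_*=1$.  Now
\[
H(h)=h\,(H_*+h^{-1}H_0)-hN .
\]
By Theorem~\ref{stab} with $V=H_0$, there is an $h_1\ge4$ such that for
$h\ge h_1$ the operator $H(h)$ has a unique ground state $\Psi$ in
$\cF$, lying in $\cF_N$, with gap at least $h/4$.  This completes the
proof of (c).

By uniqueness $\Psi$ is an eigenvector of $\Theta$.  As
$\Theta M\Theta=-M$, the vector $M\Psi$ is orthogonal to $\Psi$.  Also
$[M,H_0]=0$ and $[M,[M,S]]=4S$.  Therefore
\begin{align*}
\tfrac h4\|M\Psi\|^2&\le\<M\Psi,(H(h)-E_0(h))M\Psi\>\\
&=\tfrac12\<\Psi,[M,[H(h),M]]\Psi\>=2h\<\Psi,S\Psi\>\le2hN .
\end{align*}
This proves (b).

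To prove (d), let $\gamma_n=\frac12n^{-\kappa}$, and suppose that
$E_2(h)-E_0(h)>2\gamma_n$ for all $h\in[0,h_1]$.  The continuous
function $E_1-E_0$ is $0$ at $h=0$ and is at least $1$ at $h=h_1$.  Let
$h'$ be the first point at which it equals $\gamma_n$.  Then
$E_2-E_1\ge\gamma_n$ on $[0,h']$.  So Corollary~\ref{normal} applies
with $H_*=H_0$, $V=-h_1S$, $s_1=h'/h_1$ and $\cS=\cF_N$.  (That
corollary does not require the perturbation to be small.)  It gives
\[
\gamma_n=E_1(h')-E_0(h')\le2Nw_\La(\sqrt n),\qquad\La=(4n^\kappa)^C ,
\]
where $C$ does not depend on $\kappa$.  Take $\kappa=1/(5C)$.  Then
$\La\le n^{1/4}$ for large $n$, and so
\[
\tfrac12n^{-\kappa}\le2Nn^{1/4}\exp(-n^{1/8}).
\]
This is false for large $n$.  Hence $E_2-E_0\le n^{-\kappa}$ at some
point of $[0,h_1]$.  By (a) and (b) that point lies in $(h_0,h_1)$.
\qed

\medskip
The proof of (a) used nothing about $-S$ except that it is a symmetric
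local interaction.  So the ordered phase is stable under every weak
perturbation of that kind.  For instance, the transverse field may vary
arbitrarily from point to point, and a weak bounded scalar potential may
be added.


\section{Relations with other work}\label{s9}

For lattice systems, the stability of gapped frustration-free
Hamiltonians is due to Bravyi, Hastings and Michalakis \cite{BHM} and to
Michalakis and Zwolak \cite{MZ}.  Nachtergaele, Sims and Young treated
lattice fermions in \cite{NSY1} and broken discrete symmetries in
\cite{NSY2}.  Weakly interacting gapped lattice fermions were treated by
Hastings \cite{Has} and by De Roeck and Salmhofer \cite{DS}, and part
(b) of Theorem~\ref{main} is the analogue of their result.  We have
borrowed the plan of Sections~\ref{s4} and \ref{s5} from these papers.
Their theorems assume a lattice, and those for frustration-free models
take a gap, with suitable local versions of it, as a hypothesis.  In our model
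the seminorms $\delta_y$ replace the lattice, and the hypothesis is
supplied by Section~\ref{s7}.  The chaining in that section is in the
spirit of the path method for classical Poincar\'e inequalities.

Lieb--Robinson bounds for continuum fermions were proved by Gebert,
Nachtergaele, Reschke and Sims \cite{GNRS}.  Bachmann and De Nittis
\cite{BD} obtained them for Landau levels by means of localized frames,
and Proposition~\ref{LRB}(i) is a bound of their type.

The closest results on the sphere that we know of are the recent proofs
of a uniform gap for the Laughlin state \cite{O1}, and of the stability
of that gap under weak scalar potentials \cite{O2}.  They concern
fermions of a single flavor with a unique ground state, and so involve
neither long-range order nor a change of phase.  We do not use them.

Several predictions of \cite{Z} remain open.  There it is found
numerically that the two phases meet at a single critical field, that
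the charge gap stays open at that field, and that the neutral levels
there are spaced at order $n^{-1/2}$, with ratios given by the scaling
dimensions of the Ising conformal field theory.  Our constants $h_0$,
$h_1$ and $\kappa$ are not explicit, and our argument cannot give
$\kappa=1/2$.  Nor does Theorem~\ref{main} exclude a first-order
transition or an intermediate phase.  What it establishes is that both
phases persist as the matrix algebras converge to the sphere, and that
the gap must close between them.


\end{document}
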